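\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{RHP*}{Basic RH problem}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{assu*}{Assumption}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Asymptotic Solitons of the Focusing Nonlinear Schr\"odinger Equation by the Maximum Principle and Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
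\maketitle

\begin{abstract}
We consider the focusing nonlinear Schr\"odinger equation with initial data that are finite-gap on the left half-line and vanish on the right one. Kotlyarov and Minakov found the train of asymptotic solitons at the edge of the resulting dispersive shock wave, and its interaction with the radiation, by means of Laguerre parametrices. We give a short proof of both results, with the same constants and error terms. The solution of the Riemann--Hilbert problem is bounded a priori by the maximum principle. Integration by parts then shows that the end of the spectral arc acts as a single eigenvalue, and Cauchy's formula completes the proof. No end-point parametrix, matching procedure or singular integral equation is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Step-like initial data for an integrable equation typically generate a dispersive shock wave, that is, an expanding zone of fast oscillations (see the review \cite{EH}). Near its edge the oscillations may separate into solitons whose mutual distances grow like $\ln t$. These \emph{asymptotic solitons} come from an end point of the continuous spectrum and not from eigenvalues. They were discovered by Khruslov \cite{Kh} for the Korteweg--de Vries equation. We study them for the problem
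\begin{equation}\label{nls}
\ii q_t+q_{xx}+2|q|^2q=0,\qquad
q(x,0)=\begin{cases}0,&x\ge0,\\ q_p(x),&x<0,\end{cases}
\end{equation}
where $q_p$ is a finite-gap potential.

The asymptotics of $|q|^2$ near the edge was obtained from the Marchenko equation by Kotlyarov and Khruslov \cite{KK86} and by Kotlyarov \cite{K91}. Bertola and Minakov \cite{BM} treated the modified Korteweg--de Vries equation by a Riemann--Hilbert (RH) method based on Laguerre polynomials. Kotlyarov and Minakov \cite{KM} applied this method to \eqref{nls} and found $q$ itself, together with the second term of the asymptotics. Laguerre parametrices remain the tool in recent work on such transition regions, for example \cite{CFWYZ}. Our purpose is to prove the theorems of \cite{KM} in a simpler way.

The setting is that of \cite{KM} and is recalled in Sections \ref{s:data} and \ref{s:rh}. The non-real spectrum consists of vertical segments $[E_j,\bar E_j]$, and there are no eigenvalues. The leftmost segment ends at $E_0=A+\ii B$, $B>0$. Let $r$ be the reflection coefficient, and let $\hat r$ be its analytic continuation from the left across $[A,E_0)$. Put $f(k)=r(k-0)-r(k+0)$ on the segments, and
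\begin{gather*}
\hat\phi(E_0)=\lim_{s\downarrow0}\frac{\e^{\pi\ii/4}f(E_0-\ii s)}{\sqrt s},\qquad
\nu(s)=\frac1{2\pi}\ln\bigl(1+|\hat r(s)|^2\bigr),\\
\delta(k,\kappa)=\exp\Bigl[-\ii\int_{-\infty}^{\kappa}\frac{\nu(s)\,\dd s}{s-k}\Bigr],\qquad
\chi(\kappa)=\lim_{k\downarrow\kappa}(k-\kappa)^{\ii\nu(\kappa)}\delta(k,\kappa).
\end{gather*}

\begin{thm}\label{t:main}
Let $x=-4At-\dfrac{\rho\ln t}{B}$ and $t\to+\infty$. Then, uniformly for bounded $\rho\ge0$,
\[
q(x,t)=q_{sol}(x,t)+q_{par}(x,t),\qquad q_{par}(x,t)=\Oh(t^{-1/2}).
\]
Here $q_{sol}=0$ if $\rho\in[0,\frac14)$. If $\rho\in[n+\frac14,n+\frac54)$ with an integer $n\ge0$, then $q_{sol}=2B\e^{\ii\alpha}/\cosh\varphi$, where
\begin{align*}
\alpha&=\pi n-2\bigl(Ax+2t(A^2-B^2)\bigr)-\arg\hat\phi(E_0)+2\arg\delta(E_0,A),\\
\varphi&=2B(x+4At)+\bigl(2n+\tfrac32\bigr)\ln t
+\ln\frac{2\pi\,|\delta(E_0,A)|^2\,(16B^2)^{2n+3/2}}{n!\,\Gamma(n+\frac32)\,|\hat\phi(E_0)|\sqrt{2B}}.
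\end{align*}
\end{thm}

\begin{thm}\label{t:refined}
With the same uniformity,
\[
q_{par}=\sqrt{\frac{\nu(k_0)}{2t}}\left[\e^{\ii\psi}\Bigl(1-\frac{|q_{sol}|^2}{4B^2}\Bigr)-\e^{-\ii\psi}\,\frac{q_{sol}^2}{4B^2}\right]+\Oh\Bigl(\frac{\ln t}{t}\Bigr),
\]
where $k_0=-x/(4t)$ and
\[
\psi=4tk_0^2+\nu(k_0)\ln(8t)+2\arg\chi(k_0)-\arg\hat r(k_0)-\arg\Gamma(\ii\nu(k_0))+\frac\pi4 .
\]
\end{thm}

\begin{rem*}
These are Theorems 1 and 2 of \cite{KM}. The first is written there with additional remainders $\Oh(t^{-1})$ and $\Oh(t^{-1}\ln t)$, which we have included in $q_{par}$. The value $\hat r(k_0)$ is denoted there by $r(k_0)$, the cut having been bent to the right of $k_0$. We keep the hat because the branch matters: for a plane wave $q_p$ one has $r(A+0)=-r(A-0)$.
\end{rem*}

The proof in \cite{KM} constructs local parametrices in $t$-dependent coordinates and matches them on three circles. It repairs the matching in two different ways, depending on the fractional part of $\rho-\frac14$, and then estimates the error by a small-norm integral equation. We replace all this by three steps.

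First, the Jost matrix is unitary on the real line, so the \emph{exact} solution can be bounded before any approximation is made (Lemma \ref{l:apriori}). Second, $j$ integrations by parts relate the $j$-th moment of the jump near $E_0$ to the $j$-th Taylor coefficient of the solution, with a factor of size $t^{2\rho-2j-3/2}$. Both quantities are bounded, so one of them is negligible unless $j=n$, and the relation for $j=n$ is the residue condition of a soliton (Lemma \ref{l:end}). Third, Cauchy's formula compares the solution with an explicit Darboux matrix. The contours do not depend on $t$, and all $\rho$ are treated at once. Theorem \ref{t:main} needs no special function other than $\Gamma$. For Theorem \ref{t:refined} we quote the classical parabolic cylinder model, which \cite{KM} uses as well.

Several ingredients are borrowed. The function $\delta$ and the opening of lenses are those of Deift and Zhou \cite{DZ}. The horizontal cut at $E_0$ and the powers of the Blaschke factor appear in \cite{BM,KM}. The Darboux matrix is the dressing factor of Zakharov and Shabat \cite{ZS}, and the bound on the Jost column is standard. Our integration by parts imitates Rodrigues' formula for the Laguerre polynomials, and the reduction to finitely many moments is close in spirit to the degenerate kernels of \cite{Kh,KK86}.

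\section{The finite-gap background and the scattering data}\label{s:data}

For a scalar function $g$ and a $2\times2$ matrix function $Y$ we write
\[
g^*(k)=\overline{g(\bar k)},\qquad
Y^\sharp=\begin{pmatrix}Y_{22}^*&-Y_{21}^*\\-Y_{12}^*&Y_{11}^*\end{pmatrix},\qquad
\sigma_3=\diag(1,-1).
\]
The operation $\sharp$ is multiplicative. At a real point, a matrix with determinant $1$ satisfies $Y^\sharp=Y$ exactly when it belongs to $SU(2)$. The columns of $Y$ are denoted by $Y_1,Y_2$, and $|\cdot|$ is the Euclidean norm. The $+$ side of a contour is on the left of the direction of travel.

Let $\Sigma$ be the union of finitely many disjoint segments $\Sigma_j=[E_j,\bar E_j]$, $j\ge0$, oriented downwards, with $\Im E_j>0$ and $\Re E_j>A$ for $j\ge1$. The potential $q_p$ is determined by the planar Baker--Akhiezer function with cuts $\Sigma$ and real phases $\phi_j$, where $\phi_0=0$ \cite{KS}. The scattering matrix $S(k)$ of the step \eqref{nls} is the value of this function at $x=t=0$. Thus $S$ is analytic off $\Sigma$, has at most inverse fourth-root singularities at the end points, and satisfies
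\begin{equation}\label{S}
\det S=1,\qquad S(\infty)=I,\qquad
S_-=S_+\begin{pmatrix}0&\ii\e^{-\ii\phi_j}\\ \ii\e^{\ii\phi_j}&0\end{pmatrix}\ \text{ on }\Sigma_j .
\end{equation}
By Liouville's theorem $S^\sharp=S$, so that
\[
S=\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix},\qquad r=\frac ba,\qquad f=r_--r_+ .
\]
As in \cite{KM}, we exclude zeros of $a$, including those on the boundary.

\begin{assu*}
The function $r$ is analytic and bounded in $\CC_+\setminus\Sigma$.
\end{assu*}

From now on we write $E=E_0$ and $y=k-E$.

\begin{lem}\label{l:data}
The function $r$ has an analytic continuation $\hat r$ from the left across $[A,E)$, and $\hat r(A)\ne0$. Near $E$ it is an analytic function of $y^{1/2}$. Moreover $f=y^{1/2}\hat\phi(k)$, where $\arg y=-\pi/2$ on $\Sigma_0$, the function $\hat\phi$ is analytic near $E$, and $\hat\phi(E)\ne0$.
\end{lem}

\begin{proof}
The jump in \eqref{S} is constant, so $S$ continues across the interior of $\Sigma_0$. Two turns around $E$ multiply $S$ by $-1$. Hence $y^{1/4}S$ is a bounded single-valued function of $y^{1/2}$, and so it is analytic in that variable. The corresponding continuations of $r$ are meromorphic, and by the Assumption they have no poles on $[A,E]$. The values $r_\pm$ correspond to opposite values of $y^{1/2}$, so $f$ is odd in $y^{1/2}$.

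On $\Sigma_0$ we have $a_-=-\ii b_+^*$ and $b_-=\ii a_+^*$. Therefore $f=\ii/(a_-a_+)$, which gives $|f|\ge c|y|^{1/2}$ with $c>0$, and $\hat\phi(E)\neq0$. Also $\hat r(A)=-1/\overline{r_+(A)}\neq0$.
\end{proof}

In particular $\nu$ is smooth on a half-line containing $(-\infty,A]$ in its interior, and it is analytic and $\Oh(s^{-2})$ at infinity. We abbreviate $\delta(k)=\delta(k,A)$. In $\CC_+$ the function $\ln|\delta|^2$ is the Poisson integral of $\ln(1+|r|^2)\mathbf 1_{(-\infty,A)}$, so $\delta^{\pm1}$ are bounded there, and $\delta\to1$ at infinity. Integration by parts gives
\[
\delta(k,\kappa)=(k-\kappa)^{-\ii\nu(\kappa)}\exp\Bigl[\ii\int_0^\infty\nu'(\kappa-s)\ln(k-\kappa+s)\,\dd s\Bigr].
\]
Hence $\chi(\kappa)$ is smooth, $|\chi|=1$, and as $k\to A$ along a non-real ray,
\begin{equation}\label{delta}
(k-A)^{\ii\nu(A)}\delta(k)=\chi(A)+\Oh\bigl(|k-A|\ln|k-A|^{-1}\bigr).
\end{equation}

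\section{The basic Riemann--Hilbert problem}\label{s:rh}

Let $\theta(k)=2k^2+kx/t$, and orient $\RR$ from left to right.

\begin{RHP*}
Find a $2\times2$ matrix $M(k)$, analytic off $\RR\cup\Sigma$, such that $M=I+\Oh(k^{-1})$ at infinity and $M_-=M_+J$, where
\[
J=\begin{pmatrix}1&0\\-r\e^{2\ii t\theta}&1\end{pmatrix}\begin{pmatrix}1&-\bar r\e^{-2\ii t\theta}\\0&1\end{pmatrix}\ \text{ on }\RR,
\]
\[
J=\begin{pmatrix}1&0\\ f\e^{2\ii t\theta}&1\end{pmatrix}\ \text{ on }\Sigma\cap\CC_+,\qquad
J=\begin{pmatrix}1&-f^*\e^{-2\ii t\theta}\\0&1\end{pmatrix}\ \text{ on }\Sigma\cap\CC_- .
\]
The boundary values are continuous except at the points $E_j,\bar E_j,\Re E_j$, where at most inverse fourth-root singularities are allowed.
\end{RHP*}

As in \cite{KM}, the solution of \eqref{nls} is \emph{defined} to be
\begin{equation}\label{q}
q(x,t)=2\ii\lim_{k\to\infty}kM_{12}(k),
\end{equation}
with the limit taken vertically. The RH problem is solvable by Zhou's theorem \cite[Theorem 9.3]{Zhou}. This serves only to define $q$: our argument starts from any solution $M$ and uses just the conditions listed above. By Liouville's theorem $\det M=1$ and the solution is unique. Since $M^\sharp$ is also a solution, $M^\sharp=M$.

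\begin{lem}\label{l:jost}
The matrix $F=M\begin{pmatrix}1&0\\-r\e^{2\ii t\theta}&1\end{pmatrix}$ extends from $\CC_+$ to an entire function. It belongs to $SU(2)$ on $\RR$, and $|F_2|\le1$ in $\CC_+$.
\end{lem}

\begin{proof}
Extend $F$ to $\CC_-$ by $F=F^\sharp$. There is no jump on $\Sigma$ because $f=r_--r_+$, and none on $\RR$ because of the factorized form of $J$. The remaining isolated singularities are removable. Since $F^\sharp=F$ and $\det F=1$, we have $F\in SU(2)$ on $\RR$. The column $F_2=M_2$ is bounded in $\CC_+$ and has norm $1$ on $\RR$, so the maximum principle applies.
\end{proof}

\section{Long-time asymptotics}

Throughout this section $t$ is large, $\rho\ge0$ is bounded, and
\[
X=x+4At=-\frac{\rho\ln t}B,\qquad \eta=\frac{\ln t}t .
\]
All estimates are uniform in $t$ and $\rho$. For $\rho<\frac14$ we set $n=0$ and use the formula $q_{sol}=2B\e^{\ii\alpha}/\cosh\varphi$ as well. This quantity is then $\Oh(t^{2\rho-3/2})=\Oh(t^{-1})$, so the change affects neither theorem.

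\subsection{Transformation of the problem}

Fix $0<\epsilon<B/4$ so small that the following hold: $\Re E_j>A+\epsilon$ for $j\ge1$; the continuation $\hat r$ exists and is bounded for $A\le\Re k\le A+\epsilon$, $0\le\Im k<B$; and $\hat\phi$ is analytic without zeros in the disc $U=\{|y|\le2\epsilon\}$. Outside that rectangle put $\hat r=r$.

Let $L_1$ go straight from $A$ to $A+\epsilon(1+\ii)$ and then vertically upwards. Let $L_3$ be the ray $\arg(k-A)=3\pi/4$, directed towards $A$. These curves divide $\CC_+$ into domains $\Omega_1,\Omega_2,\Omega_3$, numbered from right to left (Figure \ref{fig}). Let $l=[E,E+\epsilon]$, directed to the right. By Lemma \ref{l:data}, $\hat r$ is analytic in $\Omega_2\setminus l$, and $\hat r_--\hat r_+=y^{1/2}\hat\phi$ on $l$ with $y^{1/2}>0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[->] (-4,0)--(4,0) node[below]{$\Re k$};
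\draw[thick,->] (-3,3)--(-1.5,1.5);
\draw[thick] (-1.5,1.5)--(0,0);
\draw[thick,->] (0,0)--(0.6,0.6)--(0.6,3.3);
\draw[thick] (0,2.5)--(0.6,2.5);
\draw[dashed] (0,0)--(0,2.5);
\draw[dashed] (2.8,0)--(2.8,1.5) node[above]{$E_j$};
\fill (0,2.5) circle (0.05) node[left]{$E$};
\node[below] at (0,0) {$A$};
\node at (0.3,2.75) {$l$};
\node at (1,3.1) {$L_1$};
\node at (-3.1,2.6) {$L_3$};
\node at (1.7,0.9) {$\Omega_1$};
\node at (-1.1,2.1) {$\Omega_2$};
\node at (-2.5,0.9) {$\Omega_3$};
\end{tikzpicture}
\caption{The jump contour of $T$ in $\CC_+$ (thick) and the original cuts (dashed).}\label{fig}
\end{figure}

The function $h=ab^*$ is analytic and bounded in $\Omega_3$, and $h=\bar r/(1+|r|^2)$ on $(-\infty,A)$. Define $T=FG\delta^{-\sigma_3}$ in $\CC_+$, where $G=I$ in $\Omega_1$ and
\[
G=\begin{pmatrix}1&0\\ \hat r\e^{2\ii t\theta}&1\end{pmatrix}\ \text{in }\Omega_2,\qquad
G=\begin{pmatrix}1&0\\ r\e^{2\ii t\theta}&1\end{pmatrix}\begin{pmatrix}1&-h\e^{-2\ii t\theta}\\0&1\end{pmatrix}\ \text{in }\Omega_3 .
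\]
On $\RR$ the boundary value of $|\delta|^2$ is $1+|r|^2$ to the left of $A$ and $1$ to the right. Multiplying out, we see that $G\delta^{-\sigma_3}\in SU(2)$ on both half-lines. Hence $T\in SU(2)$ on $\RR\setminus\{A\}$, and the extension $T=T^\sharp$ to $\CC_-$ has no jump on $\RR$. In $\CC_+$ we have $T_-=T_+J_T$, where
\[
J_T=\begin{pmatrix}1&0\\-\hat r\delta^{-2}\e^{2\ii t\theta}&1\end{pmatrix}\text{ on }L_1,\qquad
J_T=\begin{pmatrix}1&-h\delta^{2}\e^{-2\ii t\theta}\\0&1\end{pmatrix}\text{ on }L_3,
\]
\[
J_T=\begin{pmatrix}1&0\\ w&1\end{pmatrix}\text{ on }l,\qquad w=y^{1/2}v(k)\e^{2\ii t\theta},\qquad v=\hat\phi\,\delta^{-2}.
\]

We record two expansions of the phase:
\begin{align}
2\ii t\theta(k)&=2\ii t\theta(A)+4\ii t(k-A)^2+2\ii X(k-A),\label{phA}\\
2\ii t\theta(k)&=2\ii t\theta(E)-8Bty+\ii(2Xy+4ty^2).\label{phE}
\end{align}
Here $\theta(A)$ is real, and $2\ii t\theta(E)=2\ii(Ax+2t(A^2-B^2))-2BX$, so that $|\e^{2\ii t\theta(E)}|=t^{2\rho}$. From \eqref{phA} and the inequality $2|X|s\le ts^2+X^2/t$ we get
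\begin{equation}\label{decay}
J_T-I=\begin{cases}\Oh(\e^{-3t|k-A|^2})&\text{on $L_3$ and on the slanted part of $L_1$},\\
\Oh(\e^{-7\epsilon t\Im k})&\text{on the vertical part of $L_1$}.\end{cases}
\end{equation}
By \eqref{phA} we also have $|\e^{2\ii t\theta}|\le1$ in $\Omega_1$ for large $k$, and $|\e^{-2\ii t\theta}|\le1$ in $\Omega_3$. As $r$ and $h$ vanish at infinity, $T\to I$ there, and $T$ is bounded for each fixed $t$. For large $k\in\Omega_2$ we have $T=M\delta^{-\sigma_3}$, so \eqref{q} holds with $T$ in place of $M$.

\subsection{A priori bounds}

By Lemma \ref{l:jost}, the column $T_2=\delta F_2$ is analytic and \emph{uniformly bounded} on $\Omega_1\cup L_1\cup\Omega_2$, which contains $U$. Write $T_2=\sum_j\tau_jy^j$ in $U$; then each $\tau_j$ is $\Oh(1)$. For $g$ analytic in $U$ put
\[
\|g\|=\max_U|g|,\qquad \Lambda[g]=\frac1{2\pi\ii}\int_l g\,w\,T_2\,\dd k .
\]
Although $w$ may be large, only finitely many Taylor coefficients of $g$ matter here. Indeed, by \eqref{phE} and $\rho<n+\frac54$,
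\[
\int_l|y^{2n+2}w|\,|\dd k|=\Oh\bigl(t^{2\rho-2n-7/2}\bigr)=\Oh(t^{-1}).
\]
Let $g_0,g_1,\dots$ be fixed analytic functions in $U$ such that $g_j$ has a zero of exact order $j$ at $E$. Choose numbers $c_j=\Oh(\|g\|)$ so that $g-\sum_{j\le2n+1}c_jg_j$ vanishes to order $2n+2$ at $E$. Then
\begin{equation}\label{taylor}
\Lambda[g]=\sum_{j=0}^{2n+1}c_j\Lambda[g_j]+\Oh(t^{-1}\|g\|).
\end{equation}

\begin{lem}\label{l:apriori}
We have $\Lambda[g]=\Oh(\|g\|)$ for all $g$ analytic in $U$, and $T_1=\Oh(1)$ on $L_3$.
\end{lem}

\begin{proof}
The column $T_1$ is analytic in $\CC_+\setminus(L_1\cup l)$ and has norm $1$ on $\RR$. Its jump $T_{1,-}-T_{1,+}$ equals $wT_2$ on $l$. On $L_1$ it equals $(J_T)_{21}T_2$, which is uniformly bounded. Let $g=\Oh(s^{-2})$ be a rational function with no poles on $\RR\cup L_1\cup U$. The residue theorem in $\CC_+\setminus(L_1\cup l)$ gives
\[
\Lambda[g]+\sum_{\CC_+}\Res(gT_1)=\Oh\Bigl(\int_{\RR\cup L_1}|g|\,|\dd s|\Bigr).
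\]
For $g_j(s)=(s-E)^j/(s-\bar E)^{j+2}$ there are no residues, so $\Lambda[g_j]=\Oh(1)$. The first claim now follows from \eqref{taylor}.

Next take $k\in L_3$ and $g(s)=(k-\bar k)/\bigl((s-k)(s-\bar k)\bigr)$. The only residue is $T_1(k)$. We have $\|g\|=\Oh(1)$ and $\int_\RR|g|\,\dd s=2\pi$. For $s\in L_1$ the angle between $s-A$ and $k-A$ is at least $\pi/4$, so $|g(s)|=\Oh\bigl(|k-A|/(|s-A|+|k-A|)^2\bigr)$. Thus $\int_{L_1}|g|\,|\dd s|=\Oh(1)$, and $T_1(k)=\Oh(1)$.
\end{proof}

\subsection{The vicinity of the point $E$}

Put
\begin{equation}\label{gamma}
\gamma_j=\frac{j!\,\Gamma(j+\frac32)\,v(E)\,\e^{2\ii t\theta(E)}}{2\pi\ii\,(8Bt)^{2j+3/2}},\qquad |\gamma_j|\asymp t^{2\rho-2j-3/2}.
\end{equation}
By the choice of $n$, we have $1/\gamma_j=\Oh(t^{-1})$ for $j<n$ and $\gamma_j=\Oh(t^{-1})$ for $j>n$.

\begin{lem}\label{l:end}
We have $\tau_j=\Oh(\eta)$ for $j<n$. For every $g$ analytic in $U$,
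\[
\Lambda[y^ng]=\gamma_n\,g(E)\,\tau_n+\Oh\bigl(\eta\,\|g\|+\eta\,|\gamma_ng(E)|\bigr).
\]
\end{lem}

\begin{proof}
Let $z=y(k-A)/(\ii B)=y+\Oh(y^2)$. We claim that
\begin{equation}\label{key}
\Lambda[z^j]=\gamma_j\bigl(\tau_j+\Oh(\eta)\bigr)+\Oh(\eta),\qquad 0\le j\le2n+1 .
\end{equation}
Consider the function
\[
\lambda_j=\frac{\partial_k^j(y^jw)}{w}
=\sum_{m=0}^j\binom jm\,\frac{\partial_k^m(y^{j+1/2}v)}{y^{1/2}v}\cdot\frac{\partial_k^{j-m}\e^{2\ii t\theta}}{\e^{2\ii t\theta}} .
\]
The first quotient in the sum is analytic in $U$ and independent of $x$ and $t$. The second is a polynomial in $k$, of size $\Oh(t^{j-m})$ in $U$. By \eqref{phA}, the term with $m=0$ equals $(8\ii t(k-A)y)^j+\Oh(t^j\eta)$. Hence $(-8Bt)^{-j}\lambda_j=z^j+\Oh(\eta)$ in $U$, and Lemma \ref{l:apriori} gives
\[
\Lambda[z^j]=\frac{(-8Bt)^{-j}}{2\pi\ii}\int_lT_2\,\partial_k^j(y^jw)\,\dd k+\Oh(\eta)
=\frac{(8Bt)^{-j}}{2\pi\ii}\int_l(\partial_k^jT_2)\,y^jw\,\dd k+\Oh(\eta).
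\]
Here we integrated by parts $j$ times. The boundary terms vanish at $y=0$ and are exponentially small at $y=\epsilon$. The derivatives of $T_2$ are bounded on $l$ by Cauchy's estimates, so by \eqref{phE} the last integral equals
\begin{multline*}
\e^{2\ii t\theta(E)}\int_0^\epsilon y^{j+1/2}\e^{-8Bty}\bigl(j!\,v(E)\tau_j+\Oh(y\ln t+ty^2)\bigr)\dd y\\
=\e^{2\ii t\theta(E)}\,\frac{\Gamma(j+\frac32)}{(8Bt)^{j+3/2}}\bigl(j!\,v(E)\tau_j+\Oh(\eta)\bigr).
\end{multline*}
This proves \eqref{key}.

Both $\Lambda[z^j]$ and $\tau_j$ are bounded. Dividing \eqref{key} by $\gamma_j$ therefore gives $\tau_j=\Oh(\eta)$ for $j<n$, while for $j>n$ it gives directly $\Lambda[z^j]=\Oh(\eta)$. Now apply \eqref{taylor} to $y^ng$ with $g_j=z^j$. We have $c_j=0$ for $j<n$ and $c_n=g(E)$, so $\Lambda[y^ng]=g(E)\Lambda[z^n]+\Oh(\eta\|g\|)$. It remains to use \eqref{key} with $j=n$.
\end{proof}

\subsection{Comparison with a Darboux matrix}

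Let
\begin{equation}\label{mu}
\beta(k)=\frac{k-E}{k-\bar E},\qquad \mu=-\frac{\gamma_n}{(2\ii B)^{2n+1}}=\e^{-\varphi-\ii\alpha}.
\end{equation}
The last equality follows on substituting \eqref{gamma}, with $\alpha$ and $\varphi$ as in Theorem \ref{t:main}.

Let $P=P^\sharp$ be a matrix with determinant $1$, analytic off the rays $\arg(k-A)=\pm\pi/4,\pm3\pi/4$, bounded uniformly in $t$, and of the form $I+P^{(1)}/k+\Oh(k^{-2})$ at infinity. We require its jump matrices on the rays $\pi/4$ and $3\pi/4$ to be lower and upper unitriangular respectively, and to tend to $I$ exponentially along the rays. For Theorem \ref{t:main} we shall simply take $P=I$.

Let $\Pi$ be the orthogonal projection of $\CC^2$ onto the vector $P(E)\binom1\mu$, let $\Pi^\perp=I-\Pi$, and put
\[
N=(\Pi^\perp+\beta\Pi)\,P\,\diag(\beta^{-n-1},\beta^n).
\]
Then $\det N=1$. Also $N^\sharp=N$, because $\beta^*=1/\beta$ and $\Pi^\sharp=\Pi^\perp$. Denote by $\mathcal L$ the union of $L_1$, $L_3$ and the ray $\arg(k-A)=\pi/4$, the last directed away from $A$. Define $J_N$ on $\mathcal L$ by $N_-=N_+J_N$. Each of $J_T$, $J_N$ equals $I$ where the corresponding function has no jump.

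\begin{prop*}
$q=4B\,\Pi_{12}+2\ii P^{(1)}_{12}+\Oh\bigl(\eta+\|J_T-J_N\|_{L^1(\mathcal L)}\bigr)$.
\end{prop*}

\begin{proof}
Let $R=TN^{-1}$. Since $\beta=1-2\ii B/k+\Oh(k^{-2})$,
\[
2\ii\lim_{k\to\infty}kR_{12}=q-4B\,\Pi_{12}-2\ii P^{(1)}_{12}.
\]
Let $V^1,V^2$ be the rows of $V=P^{-1}(\Pi+\beta\Pi^\perp)$. They are analytic and uniformly bounded in $U$, and
\[
R=\beta^nT_1V^1+\beta^{-n-1}T_2V^2 .
\]
Near $E$ the first term is bounded and has the jump $\beta^nwT_2V^1$ on $l$, while the second term is meromorphic. Moreover $R=R^\sharp$ has no jump on $\RR$, is bounded near $A$, and tends to $I$ at infinity. Cauchy's formula therefore gives $\lim k(R-I)=\mathcal R+\mathcal R^\sharp$, where
\[
\mathcal R=\frac1{2\pi\ii}\int_{\mathcal L}(R_--R_+)\,\dd k+\Lambda[\beta^nV^1]+\Res_{k=E}\,\beta^{-n-1}T_2V^2 .
\]

On $\mathcal L$ the matrices $J_T$ and $J_N$ are unitriangular of the same type, so $R_--R_+=T_+(J_T-J_N)N_+^{-1}$. This expression involves only $T_1$ on $L_3$, and only $T_2$ on the rest of $\mathcal L$. These columns are uniformly bounded there, by Lemmas \ref{l:apriori} and \ref{l:jost}, and so is $N^{-1}$. The integral is thus $\Oh(\|J_T-J_N\|_{L^1(\mathcal L)})$.

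The range of $V(E)=P(E)^{-1}\Pi$ is spanned by $\binom1\mu$. Hence $V^2(E)=\mu V^1(E)$, and in particular $\gamma_nV^1(E)=\Oh(1)$. Lemma \ref{l:end} now gives
\begin{align*}
\Lambda[\beta^nV^1]&=(2\ii B)^{-n}\gamma_n\,\tau_nV^1(E)+\Oh(\eta),\\
\Res_{k=E}\,\beta^{-n-1}T_2V^2&=(2\ii B)^{n+1}\mu\,\tau_nV^1(E)+\Oh(\eta).
\end{align*}
By \eqref{mu} the two main terms cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $P=I$. Then $J_N=I$, and $\|J_T-I\|_{L^1(\mathcal L)}=\Oh(t^{-1/2})$ by \eqref{decay}. The Proposition and \eqref{mu} give
\[
q=\frac{4B\bar\mu}{1+|\mu|^2}+\Oh(t^{-1/2})=\frac{2B\e^{\ii\alpha}}{\cosh\varphi}+\Oh(t^{-1/2}).\qedhere
\]
\end{proof}

\subsection{Calculation of $q_{par}$}

We use the following classical result, which goes back to Its \cite{Its}. For the present normalization see \cite[Appendix A]{BJM} or \cite[Proposition 3]{JM}.

\begin{lem}[Parabolic cylinder model]\label{l:pc}
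Let $p\ne0$ and $\nu=\frac1{2\pi}\ln(1+|p|^2)$. Orient the rays $\arg\zeta=\pm\pi/4,\pm3\pi/4$ from left to right. There is a unique bounded matrix $Z=Z^\sharp$ with $\det Z=1$, analytic off these rays and tending to $I$ at infinity, such that $Z_+^{-1}Z_-$ equals
\[
\begin{pmatrix}1&0\\-p\,\zeta^{2\ii\nu}\e^{\ii\zeta^2/2}&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}1&-\frac{\bar p}{1+|p|^2}\,\zeta^{-2\ii\nu}\e^{-\ii\zeta^2/2}\\0&1\end{pmatrix}
\]
on the rays $\pi/4$ and $3\pi/4$ respectively. As $\zeta\to\infty$,
\[
Z=I+\frac1\zeta\begin{pmatrix}0&\omega\\-\bar\omega&0\end{pmatrix}+\Oh(\zeta^{-2}),\qquad
\omega=\frac{\sqrt{2\pi}\,\e^{\pi\nu/2-\pi\ii/4}}{p\,\Gamma(\ii\nu)},\qquad|\omega|=\sqrt\nu .
\]
\end{lem}

A change of $\arg p$ conjugates $Z$ by a constant unitary diagonal matrix, so these bounds are uniform for fixed $|p|$.

\begin{proof}[Proof of Theorem \ref{t:refined}]
Let $\nu=\nu(A)$, and take
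\[
P(k)=Z\bigl(\sqrt{8t}\,(k-A)\bigr),\qquad p=-\hat r(A)\,\chi(A)^{-2}\,\e^{2\ii t\theta(A)}\,(8t)^{-\ii\nu}.
\]

\emph{The jumps.} Consider the two slanted segments of $\mathcal L$ on which $s=|k-A|\le\sqrt2\,\epsilon$. By \eqref{phA}, the off-diagonal entries of $J_T$ and $J_N$ contain the common factor
\[
\bigl[(k-A)^{2\ii\nu}\e^{2\ii t\theta(A)+4\ii t(k-A)^2}\bigr]^{\pm1}=\Oh(\e^{-4ts^2}),
\]
with the upper sign on $L_1$ and the lower sign on $L_3$. The remaining factors are:
\[
\begin{array}{c|cc}
 & J_T & J_N\\ \hline
L_1 & -\hat r\,[(k-A)^{\ii\nu}\delta]^{-2}\,\e^{2\ii X(k-A)} & \beta^{-2n-1}\,\hat r(A)\,\chi(A)^{-2}\\[1mm]
L_3 & -h\,[(k-A)^{\ii\nu}\delta]^{2}\,\e^{-2\ii X(k-A)} & \beta^{2n+1}\,h(A-0)\,\chi(A)^{2}
\end{array}
\]
Since $\beta(A)=-1$, the two entries in each row agree at $k=A$. By \eqref{delta} they differ by $\Oh\bigl(s(|\ln s|+\ln t)\e^{ts^2}\bigr)$. On the rest of $\mathcal L$ both $J_T-I$ and $J_N-I$ are exponentially small in $L^1$. Integrating, we obtain $\|J_T-J_N\|_{L^1(\mathcal L)}=\Oh(\eta)$.

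\emph{The radiation term.} Put $u=-2\ii P^{(1)}_{12}=-2\ii\omega/\sqrt{8t}$. By Lemma \ref{l:pc}, $u=\sqrt{\nu/(2t)}\,\e^{\ii\psi_A}$, where
\[
\psi_A=-2t\theta(A)+\nu\ln(8t)+2\arg\chi(A)-\arg\hat r(A)-\arg\Gamma(\ii\nu)+\frac\pi4 .
\]
We have $k_0-A=\Oh(\eta)$ and $4tk_0^2+2t\theta(A)=X^2/(4t)$. The functions $\hat r$, $\nu$, $\chi$ are smooth and nonzero near $A$. Hence $\psi-\psi_A=\Oh(\eta\ln t)$, and
\begin{equation}\label{u}
u=\sqrt{\frac{\nu(k_0)}{2t}}\,\e^{\ii\psi}+\Oh(\eta).
\end{equation}

\emph{The projection.} Let $\Pi_0$ be the orthogonal projection onto $\binom1\mu$. By \eqref{mu} and Lemma \ref{l:pc},
\[
K:=2\Pi_0-I=\begin{pmatrix}\tanh\varphi&q_{sol}/(2B)\\ \overline{q_{sol}}/(2B)&-\tanh\varphi\end{pmatrix},
\]
\[
P(E)=I+H+\Oh(t^{-1}),\qquad H=\frac1{2B}\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}.
\]
The matrix $\Pi$ is $P(E)\Pi_0P(E)^\dagger$ divided by its trace, and $H=\Oh(t^{-1/2})$ is Hermitian. Therefore, uniformly in $\mu$,
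\[
\Pi=\Pi_0+H\Pi_0+\Pi_0H-2\Pi_0H\Pi_0+\Oh(t^{-1})=\Pi_0+\tfrac12(H-KHK)+\Oh(t^{-1}).
\]
The Proposition now gives
\begin{align*}
q=4B\,\Pi_{12}-u+\Oh(\eta)&=q_{sol}-2B(KHK)_{12}+\Oh(\eta)\\
&=q_{sol}+u\tanh^2\varphi-\bar u\,\frac{q_{sol}^2}{4B^2}+\Oh(\eta).
\end{align*}
Together with \eqref{u} and $\tanh^2\varphi=1-|q_{sol}|^2/(4B^2)$, this is the assertion of Theorem \ref{t:refined}.
\end{proof}

\end{document}
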